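\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\Rea{\mathrm{Re}\,}
\def\diag{\mathrm{diag}}
\def\qed{\hfill$\Box$\vspace{.1in}}
\newcommand{\state}[1]{\vspace{.1in}\noindent{\bf #1.}}
\begin{document}
\title{PT-symmetric oscillators and total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that the operator $W(p)+P(ix)$ has real simple spectrum
when the polynomial $P$ has only real zeros and the confining kinetic
energy $W$ has a single well, and that its eigenfunctions obey Sturm's
oscillation theorem in momentum space. Thus the reality theorem of Dorey,
Dunning and Tateo for $p^2+ix^3$ extends to higher order, fractional,
relativistic and difference operators. The proof rests on a theorem about
diagonal perturbations of totally positive matrices.
\end{abstract}

\section{Oscillators with a general kinetic energy}\label{intro}

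Our subject is the eigenvalue problem on the real line
\begin{equation}\label{main}
W(p)\psi+P(ix)\psi=E\psi,\qquad p=-i\,d/dx,\quad\psi\in L^2(\R).
\end{equation}
The polynomial $P$ is real, of degree $m\geq 3$. For even $m$ we assume
that the coefficient of $x^m$ in $P(ix)$ is positive.
The kinetic energy $W$ is a real continuous function, continuously
differentiable for large $|p|$, with
\begin{equation}\label{growth}
W(p)\to+\infty,\qquad W'(p)=o\left(W(p)^{1+1/m}\right),\qquad p\to\pm\infty.
\end{equation}
The problem is PT-symmetric: the operator commutes with
$\psi(x)\mapsto\overline{\psi(-x)}$. So its non-real eigenvalues occur in
conjugate pairs, and the basic question is when, and why, there are none.

When $W=p^2$ and $P(ix)=ix^3$, reality of the spectrum was conjectured by
Bessis and Zinn-Justin, see \cite{BB}, and proved by Dorey, Dunning and Tateo
\cite{DDT} by means of functional equations for Stokes multipliers. Shin
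\cite{Shin,Shin2} extended their method to $ix^3+i\beta x$, $\beta\geq0$,
and to other polynomial potentials and boundary conditions; see also the
recent paper \cite{Ramond}. Eremenko and Gabrielov \cite{EG} found a different
argument for a family of quartics: adjacent eigenvalues cannot collide,
because their eigenfunctions have different numbers of real zeros. Both
methods depend on the global theory of second order equations with analytic
coefficients.

When $W$ is not quadratic, this theory does not apply. PT-symmetric
operators with higher powers of $p$ appear in \cite{BH}, and those with
$W=\cosh p$ appear in \cite{EMR} as quantized Seiberg--Witten curves.
We know no earlier proof of reality for (\ref{main}) with non-quadratic $W$,
except in cases that reduce to self-adjoint problems.

It turns out that the form of the kinetic energy hardly matters. Let us say that
a function, or a finite sequence, has a {\em single well} if it is
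non-increasing to the left of some point and non-decreasing to the right of it.

\state{Theorem 1} {\em Suppose that all zeros of $P$ are real and that $W$
has a single well. Then the spectrum of (\ref{main}) is an infinite sequence
of real, algebraically simple eigenvalues,
$$\min W<E_0<E_1<\ldots\to+\infty.$$
The Fourier transform of the eigenfunction $\psi_n$ has exactly $n$ zeros in
the interval $\{p:W(p)\leq E_n\}$, all simple. If $W$ is even, then}
\begin{equation}\label{ptnorm}
(-1)^n\int_\R\overline{\psi_n(-x)}\,\psi_n(x)\,dx>0.
\end{equation}

For example, the operators
$$|p|^\alpha+ix^{2k+1},\qquad\sqrt{p^2+1}+ix^3,\qquad
\cosh p+ix^3+i\beta x$$
have real simple spectra for all $\alpha>0$, $k=1,2,\ldots$ and $\beta\geq0$.
The sign rule (\ref{ptnorm}) was observed for Schr\"odinger operators by
Bender, Brody and Jones \cite{BBJ}, whose positive inner product is based on it.
For Schr\"odinger operators see also Trinh \cite{Trinh1,Trinh2}.

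Neither hypothesis can be omitted. In section~\ref{several} we construct an
even $W$ with two wells for which $W(p)+ix^3$ has non-real eigenvalues.
For cubics, the condition on $P$ is exact up to an additive constant.
Indeed, every other cubic reduces to $ix^3+i\beta x$ with $\beta<0$, and then
there are non-real eigenvalues for $W=\hbar^2p^2$ with a suitable $\hbar$
\cite{DT,EG0}. In higher degree the condition is only sufficient. The theorems of
\cite{Shin,EG} allow some polynomials with non-real zeros when $W=p^2$, and
our results do not contain them.

The source of reality in Theorem 1 is finite-dimensional. A matrix is called
{\em totally positive} if all its minors are positive, and {\em totally
non-negative} if they are non-negative.

\state{Theorem 2} {\em Let $w\in\R^N$. The matrix $A+\diag\,w$ has only real
eigenvalues for every totally non-negative $A$ if and only if $w$ has a single
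well. If $w$ has a single well and $A$ is totally positive, the eigenvalues
are simple.}
\vspace{.1in}

For $w=0$ this is the theorem of Gantmacher and Krein \cite{GK}, which Krein
\cite{Krein} applied to non-self-adjoint differential operators on a finite
interval. Adding a diagonal matrix usually destroys total positivity. Our main
observation is that, for each real $E$, total positivity returns once the
classically forbidden region $\{w>E\}$ has been eliminated.

The paper is arranged as follows. In section~\ref{momentum} we pass to momentum
space and state Theorem~3, which contains Theorem~1 and allows other boundary
conditions. Theorem~2 is proved in section~\ref{matrices}.
Sections~\ref{finite} and~\ref{infinity} lead from matrices to a finite interval
and then to the line. In section~\ref{signs} we study zeros of eigenfunctions,
and in section~\ref{single} we prove Theorem~3. The last section deals with
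kinetic energies that have several wells.

\section{Momentum representation}\label{momentum}

Put $u(p)=\int\psi(x)e^{-ipx}dx$ and $D=d/dp$. Then (\ref{main}) becomes
the real ordinary differential equation $P(-D)u+Wu=Eu$, and we define the
operator in (\ref{main}) as this differential operator on its maximal domain.
(The Fourier transform has been used before to reduce certain quartics to
self-adjoint problems \cite{BG}.) We study the more general equation
\begin{equation}\label{H}
Hu:=(-1)^j(D-z_m)\cdots(D-z_1)u+Wu=Eu,\qquad 1\leq j\leq m-1.
\end{equation}
Here $m\geq3$, the function $W$ satisfies (\ref{growth}), and the $z_k$ are real
continuous functions of $p$ with $z_k=o(W^{1/m})$, for example constants.
Equation (\ref{H}) is understood as the system for $U=(u_1,\ldots,u_m)$, $u_1=u$,
\begin{equation}\label{system}
u_k'=z_ku_k+u_{k+1}\quad(k<m),\qquad u_m'=z_mu_m+(-1)^{j-1}a\,u_1,
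\end{equation}
with $a=W-E$. We will also use (\ref{system}) with other piecewise continuous
functions $a$.

To state the boundary conditions, take a positive $C^1$ function $\rho$ equal to
$W^{1/m}$ for large $|p|$, and even if $W$ is even. Put $\tau(p)=\int_0^p\rho$.
At infinity the solutions behave roughly like $e^{\omega\tau}$, where
$\omega^m=(-1)^{j-1}$. Fix $\gamma$ with
\begin{equation}\label{gamma}
\cos\frac{(j+1)\pi}{m}<\gamma<\cos\frac{(j-1)\pi}{m}.
\end{equation}
Then $j$ of the roots $\omega$ have $\Rea\omega>\gamma$, and the other $m-j$ have
$\Rea\omega<\gamma$. We let $H$ act on its maximal domain in the space
$$L^2_\gamma=\{u:\ e^{-\gamma\tau}u\in L^2(\R)\}.$$

\state{Theorem 3} {\em Let $W$ have a single well. Then $H$ has compact
resolvent, and its spectrum is an infinite sequence of real, algebraically simple
eigenvalues $\min W<E_0<E_1<\ldots$. The eigenfunction $u$ belonging to $E_n$ can
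be chosen real. It has exactly $n$ zeros in $\{W\leq E_n\}$, all simple.
If $W$ is even and the $z_k$ are constant, then
$(-1)^n\int u(p)u(-p)\,dp>0$.}
\vspace{.1in}

Theorem 1 is the case $\gamma=0$. Indeed, after division by a positive constant,
$P(-z)=(-1)^j\prod(z-z_k)$, where $j=m/2$ for even $m$, and $j$ is one of the
numbers $(m\pm1)/2$ for odd $m$. For these $j$, the value $\gamma=0$ satisfies
(\ref{gamma}). Inequality (\ref{ptnorm}) follows by Parseval's identity.

Other values of $j$ correspond to boundary conditions in the complex plane.
We illustrate this with the problem of \cite{EG},
$$-y''+V(z)y=\lambda y,\qquad V=z^4-2bz^2+2Jz,\qquad
y(te^{\pm\pi i/3})\to0,\quad t\to+\infty.$$
By Sibuya's asymptotics \cite[Thm.~6.1]{Sibuya}, an eigenfunction is
$O(z^{J-1}e^{z^3/3-bz})$ as $z\to\infty$ in the closed right half-plane. So the
integral $u(p)=\int_{\Rea z=c}y(z)e^{pz}dz$ does not depend on $c\geq1$, is not
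identically zero, and satisfies
$$-V(D)u+p^2u=-\lambda u,\qquad |u(p)|\leq Cc^{|J|+1}e^{c^3/3+c(p-b)}.$$
Taking $c=1$ for $p\to+\infty$ and $c=\sqrt{|p|}$ for $p\to-\infty$, we get
$u\in L^2_{1/2}$. If $27J^2\leq16b^3$, then $V$ has three real critical points,
and $V$ minus its value at the middle one has only real zeros. So Theorem~3,
with $m=4$ and $j=1$, shows that all eigenvalues are real in this region.
The region is not contained in the half-plane $J\leq1$ of \cite{EG}.

\section{Totally positive matrices}\label{matrices}

For the background of this section see \cite{GK,Karlin,Pinkus}.
For a real vector $x$, let $S^-(x)$ be the number of sign changes after zero
coordinates are deleted. Let $S^+(x)$ be the largest number of sign changes that
can be obtained by giving signs to the zero coordinates. The function $S^-$ is
lower semicontinuous, and $S^+(x)$ is the maximum of $S^-$ over any sufficiently
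small neighborhood of $x$. We need three classical facts.

\vspace{.1in}\noindent
(A) {\em Totally positive matrices are dense among totally non-negative ones.
If $A$ is totally positive, so is $\Sigma A^{-1}\Sigma$, where
$\Sigma=\diag(1,-1,1,\ldots)$.}

\vspace{.1in}\noindent
(B) {\em A totally positive matrix has simple eigenvalues
$\kappa_0>\kappa_1>\ldots>0$. A real eigenvector belonging to $\kappa_n$ has
$S^-=S^+=n$. If the first, or the last, row and column are deleted, the new
eigenvalues interlace the old ones.}

\vspace{.1in}\noindent
(C) {\em If an $r$-dimensional subspace of $\R^m$ has non-negative Pl\"ucker
coordinates, its non-zero vectors have $S^-<r$. If these coordinates are positive,
its non-zero vectors have $S^+<r$.}
\vspace{.1in}

We identify a vector $a\in\R^N$ with the matrix $\diag\,a$, and write
$a_\pm=\max(\pm a,0)$. Fix a totally positive $N\times N$ matrix $K$ and put
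$$d(a)=\det(1+Ka).$$
Expansion in principal minors shows that $d(a)\geq1$ for $a\geq0$.
Given $w\in\R^N$ and $E\in\R$, let
$$a=w-E,\qquad I(E)=\{k:w_k<E\},\qquad M(E)=(1+Ka_+)^{-1}Ka_-.$$
This $M(E)$ is a non-symmetric Birman--Schwinger matrix. It depends continuously
on $E$, and its columns with indices outside $I(E)$ are zero. If $\chi$ is the
indicator of a set of indices, then
\begin{equation}\label{factor}
1+K(a_+-\mu\chi a_-)=(1+Ka_+)(1-\mu M(E)\chi).
\end{equation}
The sequence $w$ has a single well exactly when all sets $I(E)$ are intervals.

\state{Lemma 1} {\em If $I=I(E)$ is an interval, then the $I\times I$ block of
$M(E)$ is totally positive.}
\vspace{.1in}

{\em Proof.} It suffices to prove this for $G=(1+Ka_+)^{-1}K$.
Let $O=\{k:a_k>0\}$, and denote blocks by subscripts. For subsets $X,Y\subset I$
of equal size we have
$$G_{XY}=K_{XY}-K_{XO}\,(a_O^{-1}+K_{OO})^{-1}K_{OY}.$$
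This is a Schur complement, so
$$\det(a_O^{-1}+K_{OO})\,\det G_{XY}
=\sum_{S\subset O}\ \prod_{k\in O\setminus S}a_k^{-1}\,
\det\begin{pmatrix}K_{SS}&K_{SY}\\K_{XS}&K_{XY}\end{pmatrix}.$$
Each element of $S$ lies to the left of all of $I$ or to the right of all of $I$.
Therefore one and the same permutation puts the rows and the columns of the last
determinant in increasing order. So this determinant equals a minor of $K$, and is
positive. The first factor on the left is positive as well.\qed

\state{Proposition 1} {\em Let $w$ have a single well.

(i) The polynomial $d(w-E)$ has $N$ simple real zeros
$\min w<E_0<\ldots<E_{N-1}$.

(ii) If $x\neq0$ is real and $x=K(E_n-w)x$, then the restriction of $x$ to $I(E_n)$
has $S^-=S^+=n$.

(iii) Let $\chi$ be the indicator of an interval $I_0\subset I(E)$, and $a=w-E$.
If $d(a_+-\mu\chi a_-)$ has more than $n$ zeros in the disc $|\mu|<1$, then
$E_n<E$.

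\noindent
Suppose instead only that $I(E)$ is an interval for all $E\geq E_*$, and let
$a=w-E_*$.

(iv) The number of non-real zeros of $d(w-E)$ does not exceed the number of zeros
of $d(a_+-\mu a_-)$ in the disc $|\mu|\leq1$.}
\vspace{.1in}

{\em Proof.} By Lemma 1 and (B), the eigenvalues of $M(E)$ are real,
$$\kappa_0(E)\geq\ldots\geq\kappa_{N-1}(E)\geq0,$$
and the positive ones are distinct. They are continuous in $E$ and vanish for
$E\leq\min w$. They tend to $+\infty$ with $E$, because $M(E)/E\to K$.
So each equation $\kappa_n(E)=1$ has a real root, and different $n$ give
different roots. By (\ref{factor}), all these roots are zeros of $d(w-E)$, which has
degree $N$. Hence each equation has exactly one root $E_n$, and
$\kappa_n(E)>1$ if and only if $E>E_n$. This gives (i).

In (ii) we have $x=M(E_n)x$. So the restriction of $x$ to $I(E_n)$ is an eigenvector
of the block in Lemma~1, with eigenvalue $\kappa_n(E_n)$, and (B) applies.

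In (iii), formula (\ref{factor}) shows that the $I_0\times I_0$ block of $M(E)$ has
more than $n$ eigenvalues greater than $1$. By interlacing, $\kappa_n(E)>1$.

In (iv), the number of zeros in the disc is the number $n_*$ of those $n$ for which
$\kappa_n(E_*)\geq1$. The argument for (i), applied on $[E_*,\infty)$, produces
$N-n_*$ distinct real zeros of $d(w-E)$.\qed

{\em Proof of Theorem 2.} Let $w$ have a single well. If $A$ is totally positive,
put $K=\Sigma A^{-1}\Sigma$. Then $\det(A+w-E)=d(w-E)\det A$, and (i) applies.
The totally non-negative case follows by density.

If $w$ does not have a single well, there are indices $k_1<k_2<k_3$ with
$w_{k_2}>c:=\max(w_{k_1},w_{k_3})$. Let $A$ be zero outside these three rows
and columns, and on them let
$$A=\varepsilon\begin{pmatrix}1&1&0\\1&1&1\\1&1&1\end{pmatrix}
+\diag(c-w_{k_1},\,0,\,c-w_{k_3}),\qquad\varepsilon>0.$$
The first summand is totally non-negative, and increasing its first or last diagonal
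entry preserves this property. The corresponding block of $A+w-E$ has determinant
$$x^2y-2\varepsilon^2x+\varepsilon^3,\qquad x=c+\varepsilon-E,\quad
y=w_{k_2}+\varepsilon-E.$$
It is positive for real $E<w_{k_2}$, because then $y>\varepsilon$. Two of its zeros
tend to $c$ as $\varepsilon\to0$, so they are not real for small $\varepsilon$.\qed

\section{Finite interval}\label{finite}

Consider (\ref{system}) on $[-R,R]$ with the boundary conditions
\begin{equation}\label{bc}
u_{j+1}(-R)=\ldots=u_m(-R)=0,\qquad u_1(R)=\ldots=u_j(R)=0.
\end{equation}
They are chosen so that the inverse of $(-1)^j(D-z_m)\cdots(D-z_1)$ is a product
$K=K_1\cdots K_m$ of Volterra operators. The kernel $K_k(s,t)$ equals
$\exp\int_t^sz_k$ on the triangle $t\geq s$ if $k\leq j$, and on the triangle
$t\leq s$ if $k>j$; elsewhere it is zero.

The minors of the indicator of such a triangle, formed at increasing sequences of
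points, equal $0$ or $1$. So the kernels $K_k$ are totally non-negative, and by the
Cauchy--Binet formula so is the kernel $K(s,t)$. A product of two or more $K_k$ has
a continuous kernel. As $m\geq3$, both $K$ and $\partial K/\partial s$ are continuous.

Let $d_R(a)$ be the Fredholm determinant of $1+Ka$. When $d_R(a)\neq0$, let
$G_R(s,t)$ be the kernel of $(1+Ka)^{-1}K$, which is the Green function of
(\ref{system}), (\ref{bc}). In the usual notation for minors, Fredholm's formulas are
\begin{eqnarray}
d_R(a)&=&\sum_{k\geq0}\frac1{k!}\int K\binom{t_1\ \ldots\ t_k}{t_1\ \ldots\ t_k}
\prod_{l=1}^k a(t_l)\,dt_l,\label{fred1}\\
d_R(a)\,G_R(s,t)&=&\sum_{k\geq0}\frac1{k!}\int
K\binom{s\ t_1\ \ldots\ t_k}{t\ t_1\ \ldots\ t_k}\prod_{l=1}^k a(t_l)\,dt_l.
\label{fred2}
\end{eqnarray}
Suppose that $a\leq0$ on $[s,t]$ and $a\geq0$ outside this interval. Sorting the rows
and columns of the minor in (\ref{fred2}) gives one factor $-1$ for each
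$t_l\in(s,t)$, and these factors cancel the signs of the $a(t_l)$. So in this case
\begin{equation}\label{corner}
d_R(a)\,G_R(s,t)\geq0.
\end{equation}

Let $u$ be a real $C^1$ function on a neighborhood of the compact set $\{W\leq E\}$.
We call the pair $(u,E)$ {\em regular} if $u$ has no zeros where $W=E$, and only
simple zeros where $W<E$. We denote the number of these zeros by $\nu(u,E)$.
Every pair close to a regular one, with $u$ close in $C^1$, is regular and has the
same $\nu$.

\state{Proposition 2} {\em Let $W$ have a single well.

(i) All zeros of $d_R(W-E)$ are real and greater than $\min W$.
We list them with multiplicity as $E_0^R\leq E_1^R\leq\ldots$.

(ii) If $\{W\leq E_n^R\}\subset(-R,R)$, then (\ref{H}), (\ref{bc}) has a real solution
$u\neq0$ with $E=E_n^R$ such that $\nu(u,E_n^R)=n$, provided this pair is regular.

(iii) Let $\chi$ be the indicator of an interval in $\{W<E\}\cap[-R,R]$, and
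$a=W-E$. If $d_R(a_+-\mu\chi a_-)$ has more than $n$ zeros in $|\mu|<1$, then
$E_n^R$ exists and $E_n^R\leq E$.

\noindent
Suppose instead only that $\{W<E\}$ is an interval for all $E\geq E_*$, and let
$a=W-E_*$.

(iv) The number of non-real zeros of $d_R(W-E)$ does not exceed the number of zeros
of $d_R(a_+-\mu a_-)$ in $|\mu|\leq1$.}
\vspace{.1in}

{\em Proof.} Let $h=2R/N$, $t_k=-R+kh$ and $w_k=W(t_k)$, $1\leq k\leq N$.
By (A), there is a totally positive matrix $K^{(N)}$ whose entries differ from
$hK(t_k,t_l)$ by at most $h^3$. Expand the determinants of Proposition~1 for
$K^{(N)}$ in principal minors. The terms are, up to small errors, Riemann sums for the
terms of (\ref{fred1}), and Hadamard's inequality gives a summable majorant. So these
determinants converge to the corresponding Fredholm determinants, locally uniformly in
$E$ or $\mu$. The limits are not identically zero, since $d_R(a)\geq1$ for $a\geq0$.
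Now (i), (iii) and (iv) follow from Hurwitz's theorem. Moreover, the $n$-th zero
$E^{(N)}$ of the matrix problem tends to $E_n^R$.

To prove (ii), take a real vector $x=K^{(N)}(E^{(N)}-w)x$ with $\max|x_k|=1$, and put
$$y_N(s)=h\sum_lK(s,t_l)(E^{(N)}-w_l)x_l.$$
Then $x_k=y_N(t_k)+O(h^2)$. The functions $y_N$ and $y_N'$ are bounded and
equicontinuous. So a subsequence converges in $C^1$ to a function $u$ with
$\max|u|=1$ and $u=K(E_n^R-W)u$. Along this subsequence,
$$x_k=u(t_k)+o(1),\qquad (x_{k+1}-x_k)/h=u'(t_k)+o(1),$$
uniformly in $k$. Suppose that $(u,E_n^R)$ is regular. Then, for large $N$, the
restriction of $x$ to $I(E^{(N)})$ is strictly monotone near each zero of $u$, and has
the sign of $u$ elsewhere. So it has $\nu(u,E_n^R)$ sign changes, and this number is
$n$ by Proposition~1(ii).\qed

Let $T(s,t)$ be the transition matrix of (\ref{system}) from $t$ to $s$, and let $B$ be
the upper left $j\times j$ block of $T(R,-R)$. The next lemma is a formula of
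Gelfand--Yaglom type, compare \cite{Forman}.

\state{Lemma 2} {\em We have $d_R(a)=c_R\det B$, where $c_R>0$ does not depend on $a$.}
\vspace{.1in}

{\em Proof.} Replace $a$ by $\varepsilon a$. Both determinants are entire in
$\varepsilon$ and positive at $\varepsilon=0$. So it is enough to compare their
logarithmic derivatives for small $\varepsilon$. Write $B=\Pi T(R,-R)\Pi^\top$, where
$\Pi$ selects the first $j$ coordinates. For the Green function, $u_m$ jumps by
$(-1)^j$ at $s=t$. Hence
$$G_R(s,t)=(-1)^{j-1}e_1^\top T(s,-R)\,\Pi^\top B^{-1}\Pi\,T(R,t)e_m,\qquad s\leq t.$$
Variation of constants gives
$$\partial_\varepsilon B=(-1)^{j-1}\int\Pi\,T(R,t)e_m\,e_1^\top T(t,-R)\,\Pi^\top
a(t)\,dt.$$
Therefore $\mathrm{tr}(B^{-1}\partial_\varepsilon B)=\int G_R(t,t)a(t)\,dt$. By
(\ref{fred1}) and (\ref{fred2}), this is also the logarithmic derivative of
$d_R(\varepsilon a)$.\qed

\section{Behavior at infinity}\label{infinity}

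In this section $W$ may have any number of wells. Let $X_\pm(E)$ be the space of those
solutions of (\ref{system}), with $a=W-E$, for which $e^{-\gamma\tau}u$ is square
integrable near $\pm\infty$. Let $X_\pm^R(E)$ be the space of solutions that satisfy
(\ref{bc}) at $\pm R$.

\state{Lemma 3} {\em We have $\dim X_-=j$ and $\dim X_+=m-j$. On any disc in the
$E$-plane, and for large $R$, the spaces $X_\pm^R$ and $X_\pm$ have bases analytic in
$E$, and the former converge to the latter locally uniformly as $R\to\infty$.
If $X_-\cap X_+=\{0\}$, then $H-E$ has a compact inverse.}
\vspace{.1in}

{\em Proof.} Put $Z_k=e^{-\gamma\tau}\rho^{1-k}u_k$. By (\ref{growth}),
$d\log\rho/d\tau\to0$, and (\ref{system}) becomes
$$dZ/d\tau=(\Lambda-\gamma+o(1))Z,\qquad
\Lambda Z=(Z_2,\ldots,Z_m,(-1)^{j-1}Z_1),$$
as $\tau\to\pm\infty$, uniformly for $E$ in the disc. The matrix $\Lambda$ is
orthogonal, with eigenvectors $(1,\omega,\ldots,\omega^{m-1})$,
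$\omega^m=(-1)^{j-1}$. Write $Z=Z^u+Z^s$, where $Z^u$ belongs to the span of the $j$
eigenvectors with $\Rea\omega>\gamma$, and $Z^s$ to the span of the others. For some
$\delta>0$ and $\tau_0$, the form $q=|Z^u|^2-|Z^s|^2$ satisfies
$$dq/d\tau\geq\delta|Z|^2\geq\delta|q|,\qquad|\tau|\geq\tau_0.$$

Take a non-zero solution on $\tau\geq\tau_0$. If $q\geq0$ at some point, then $q$ and
$|Z|$ grow exponentially. Otherwise $q$ is negative and decays exponentially. Then $Z$
decays exponentially too, since $\delta\int_\tau^\infty|Z|^2\leq|q(\tau)|$ and the
coefficients of the system are bounded.

For large $\tau$ we have $\int_\tau^{\tau+1}|Z_1|^2\geq c|Z(\tau)|^2$ with $c>0$.
This holds for the limit system, in which $Z_1\equiv0$ implies $Z\equiv0$, and it
persists under small perturbations. Also $dp=d\tau/\rho$ and $\log\rho=o(\tau)$.
It follows that $X_+$ consists precisely of the decaying solutions. As $q$ is negative
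definite on $X_+$, we have $\dim X_+\leq m-j$.

The subspace $Y=\{Z_1=\ldots=Z_j=0\}$ meets $\{Z^s=0\}$ only at zero, by Vandermonde's
determinant. So there is $\tau_1$ such that $q$ is negative definite on
$e^{-\tau_1(\Lambda-\gamma)}Y$. For large $R$, it follows that $q$ is negative definite
on $X_+^R$ at the point $\tau(R)-\tau_1$, and hence on the whole interval
$[\tau_0,\tau(R)-\tau_1]$. Thus, at $\tau_0$, the space $X_+^R$ is a graph
$Z^u=C_R(E)Z^s$, where $C_R$ is analytic and $\|C_R\|\leq1$. By Montel's theorem these
functions form a normal family. The graph of any limit function consists of solutions
with $q\leq0$ on $[\tau_0,\infty)$. So it is contained in $X_+$, and it equals $X_+$ by
dimension. This proves the statements about $X_+$. The argument for $X_-$ is the same,
with $\tau$ reversed and $Z^u$, $Z^s$ interchanged.

Finally, a linear system whose matrix tends to a constant matrix with no eigenvalues on
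the imaginary axis has an exponential dichotomy on each half-line \cite[Lecture~4]{Coppel}.
If $X_-\cap X_+=\{0\}$, these dichotomies combine into one on the whole line. So the
Green function $G(s,t;E)$ built from $X_\pm$ satisfies
$$e^{-\gamma\tau(s)}\,|G(s,t;E)|\,e^{\gamma\tau(t)}\leq
C\rho(t)^{1-m}e^{-\delta_1|\tau(s)-\tau(t)|},\qquad\delta_1>0.$$
Transfer the operator with kernel $G$ from $L^2_\gamma$ to $L^2(d\tau)$. Since
$d\log\rho/d\tau\to0$, the new kernel is bounded by
$C\rho(t)^{-m}e^{-\delta_1|\tau(s)-\tau(t)|/2}$. As $\rho\to\infty$, the operator is
compact. It is a right inverse of the injective operator $H-E$.\qed

Let $F(E)$ be the determinant formed at $p=0$ from the bases of $X_-$ and $X_+$, and let
$F_R(E)$ be the same determinant for $X_\pm^R$. By Lemma~3, the spectrum of $H$ in the
disc is the zero set of $F$, it consists of eigenvalues, and $F_R\to F$.
The determinant $\det B$ of Lemma~2 is also formed from analytic bases of $X_\pm^R$,
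at $p=R$. Therefore $F_R$ and $d_R(W-E)$ have the same zeros, with the same
multiplicities. By Cramer's rule, $F(E)G(s,t;E)$ is continuous in all variables and
analytic in $E$, and $G_R\to G$ pointwise where $F\neq0$.

\section{Sign changes}\label{signs}

System (\ref{system}) is cyclic, and for such systems the number of sign changes of a
solution is a well-known Lyapunov function \cite{Schwarz,MPS}. We need the following
form of this fact.

\state{Lemma 4} {\em Let $1\leq r\leq m$, and suppose that $(-1)^{r-j}a\geq0$ on
$[s,t]$. Then all minors of order $r$ of $T(t,s)$ are non-negative, and every real
solution $U\neq0$ has these properties.

(i) If $S^-(U(s))<r$, then $S^-(U(t))<r$.

(ii) If $S^+(U(s))<r$, then $S^+(U(t))<r$.

(iii) If $S^-(U(s))<r$, and $a$ has no zeros on some open subinterval of $[s,t]$,
then $S^+(U(t))<r$.}
\vspace{.1in}

{\em Proof.} The exterior power $\wedge^rT$ is the transition matrix of a linear system
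in the basis $e_{i_1}\wedge\ldots\wedge e_{i_r}$, $i_1<\ldots<i_r$. The off-diagonal
coefficients of this system correspond to two kinds of moves. An index $k+1$ can be
replaced by a vacant index $k$, with coefficient $1$. The index $1$ can be replaced by
the vacant index $m$, with coefficient $(-1)^{r-1}(-1)^{j-1}a\geq0$. So $\wedge^rT(t,s)$
has non-negative entries and a positive diagonal. These moves lead from any set of $r$
indices to any other. So all entries are positive under the assumption on $a$ in (iii).

A vector $x\neq0$ with $S^-(x)<r$ lies in an $r$-dimensional subspace with non-negative
Pl\"ucker coordinates. To see this, divide the indices into $r$ consecutive non-empty
blocks on which $x$ does not change sign. For each block take the restriction of
$(|x_k|)$ to this block, or a coordinate vector of the block if this restriction is zero.
Now (i) and (iii) follow from (C). Statement (ii) follows from (i), because the
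set $\{S^+<r\}$ is the interior of $\{S^-<r\}$, and $T(t,s)$ is invertible.\qed

\state{Lemma 5} {\em Let $E$ be real, and let $U\neq0$ be a real solution.

(i) If $U\in X_-$ and $W\geq E$ on $(-\infty,s]$, then $S^+(U(s))\leq j-1$.

(ii) If $U\in X_+$ and $W\geq E$ on $[t,+\infty)$, then $S^-(U(t))\geq j$.

\noindent
In particular, $H$ has no eigenvalues $E\leq\min W$.}
\vspace{.1in}

{\em Proof.} We use Lemma 4 with $r=j$. By Lemma~3, $U$ is a limit of real solutions
$U^R$ from $X_-^R$ in case (i), and from $X_+^R$ in case (ii).

In case (i), only the first $j$ coordinates of $U^R(-R)$ can be non-zero. So
$S^-(U^R)<j$ on $[-R,s]$, and in the limit $S^-(U)<j$ on $(-\infty,s]$. Since $W>E$ far
to the left, Lemma~4(iii) gives $S^+(U(s))<j$.

In case (ii), suppose that $S^-(U(t))<j$. Then $S^+(U(p))<j$ at some $p>t$, and the same
holds for $U^R(p)$ when $R$ is large. So $S^+(U^R(R))<j$. This is impossible, because the
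first $j$ coordinates of $U^R(R)$ vanish and $m>j$.\qed

\state{Proposition 3} {\em Let $W$ have a single well, and let $E$ be a real eigenvalue
of $H$. Then the eigenspace is spanned by one real function $u$, and the pair $(u,E)$ is
regular.}
\vspace{.1in}

{\em Proof.} The equation is real, so the eigenspace is spanned by real functions.
Let $u\neq0$ be any real eigenfunction. Take an interval $[s,t]$ such that $W\leq E$
inside and $W\geq E$ outside. As $E>\min W$, every point where $W=E$ is an endpoint of
some such interval. By Lemma~5,
\begin{equation}\label{ends}
S^+(U(s))\leq j-1,\qquad S^-(U(t))\geq j.
\end{equation}
On $[s,t]$, Lemma~4 applies with $r=j+1$, and also with $r=j-1$ if $j>1$. With $r=j+1$,
part (ii) gives $S^+(U(p))\leq j$. With $r=j-1$, part (i) shows that
$S^-(U(p))<j-1$ would contradict the second inequality in (\ref{ends}). Thus
\begin{equation}\label{pinch}
j-1\leq S^-(U(p))\leq S^+(U(p))\leq j,\qquad s\leq p\leq t.
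\end{equation}

At a zero of $u$ we have $u_1=0$, so $S^+\geq S^-+1$. At a multiple zero we have
$u_1=u_2=0$, so $S^+\geq S^-+2$. Hence (\ref{pinch}) excludes multiple zeros on $[s,t]$,
and together with (\ref{ends}) it excludes zeros at $s$ and $t$. So $(u,E)$ is regular.
Two independent real eigenfunctions would have a non-trivial real combination vanishing
at $s$, so the eigenspace is one-dimensional.\qed

\section{Single well}\label{single}

Here we prove Theorem 3. We use Lemma~3 on arbitrarily large discs containing $\min W$.
By Lemma~5, $F(\min W)\neq0$, so the resolvent of $H$ is compact.
\vspace{.1in}

{\em Reality.} The functions $F_R$ have only real zeros by Proposition~2(i), and
$F_R\to F\not\equiv0$. By Hurwitz's theorem, all zeros of $F$ are real. If we list them
with multiplicity as $\min W<E_0\leq E_1\leq\ldots$, then $E_n^R\to E_n$ for each $n$
such that $E_n$ exists.
\vspace{.1in}

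{\em Zeros and simplicity.} Fix such an $n$. Let $u^R$ be the function from
Proposition~2(ii), normalized by $|U^R(0)|=1$. Along a sequence $R\to\infty$, these
functions converge locally in $C^1$ to a real solution $u\neq0$. By Lemma~3, it is an
eigenfunction of $H$ with eigenvalue $E_n$. The pair $(u,E_n)$ is regular by
Proposition~3. So the pairs $(u^R,E_n^R)$ are regular for large $R$ in this sequence,
and
$$\nu(u,E_n)=\nu(u^R,E_n^R)=n.$$

Now we argue as in \cite[Lemma 2]{EG}. If $E_n=E_{n+1}$, then this eigenvalue has
eigenfunctions with $\nu=n$ and with $\nu=n+1$, although its eigenspace is
one-dimensional. So all zeros of $F$ are simple. Since $FG$ is analytic in $E$, the poles
of the resolvent are simple. Together with Proposition~3, this means that the eigenvalues
are algebraically simple.
\vspace{.1in}

{\em Existence of infinitely many eigenvalues.} Let $\chi$ be the indicator of $[0,1]$,
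and let $R>1$, $E>\max_{[0,1]}|W|$ and $a=W-E$. Consider (\ref{system}) with the
coefficient $a_+-\mu\chi a_-$, where $\mu=-\zeta/E$. Outside $[0,1]$ this coefficient is
non-negative and does not depend on $\zeta$. On $[0,1]$ it equals $\zeta(1-W/E)$.
By Lemmas 2 and~4, the determinant $d_R(a_+-\mu\chi a_-)$ is a positive constant multiple
of
$$g_{E,R}(\zeta)=\langle\eta,\wedge^jT(1,0)\,\xi\rangle,$$
where $\xi$ and $\eta$ are unit vectors with non-negative coordinates, which depend on
$E$ and $R$ but not on $\zeta$.

Let $E\to+\infty$ along a sequence, with arbitrary $R=R(E)$. After passing to a
subsequence, $\xi$ and $\eta$ converge. Then $g_{E,R}$ converges locally uniformly to a
function $g$ of the same form, in which the coefficient on $[0,1]$ is the constant
$\zeta$. The substitution $u_k\mapsto|\zeta|^{(1-k)/m}u_k$ shows that $g$ has order at
most $1/m$.

The Taylor coefficients of $g$ are non-negative. The coefficient of $\zeta^l$ is positive
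whenever some chain of the moves in Lemma~4 leads from the support of $\xi$ to the
support of $\eta$, and uses the move from $1$ to $m$ exactly $l$ times. There are such
chains with arbitrarily large $l$. So $g$ is a transcendental entire function of order
less than one, and it has infinitely many zeros.

By Hurwitz's theorem, for each $n$ there is therefore an $E$ such that, for all $R>1$,
the function $g_{E,R}$ has more than $n$ zeros in $|\zeta|<E$. Proposition~2(iii) gives
$E_n^R\leq E$. Letting $R\to\infty$, we see that $F$ has more than $n$ zeros.
So there are infinitely many eigenvalues, and they tend to $+\infty$.
\vspace{.1in}

{\em Signs.} Let $W$ be even and the $z_k$ constant. Let $E_{n-1}<E<E_n$, where
$E_{-1}=\min W$, and write $\{W<E\}=(-t,t)$. For large $R$, the function $d_R(W-E)$ has
exactly $n$ zeros to the left of $E$, so its sign at $E$ is $(-1)^n$. From
(\ref{corner}) we obtain, in the limit,
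\begin{equation}\label{sign}
(-1)^nG(-t,t;E)\geq0.
\end{equation}

As $E\to E_n$, the kernel $(E_n-E)G(p,p';E)$ tends locally uniformly to the kernel
$u(p)v(p')$ of the Riesz projection. Here $u$ is the real eigenfunction,
$v\in L^2_{-\gamma}$ solves the transposed equation, and $\int uv=1$. The reflection
$p\mapsto-p$ turns the transposed equation into (\ref{H}), and $L^2_{-\gamma}$ into
$L^2_\gamma$. Hence
$$v(p)=c\,u(-p),\qquad c\int u(p)u(-p)\,dp=1.$$
When $E$ increases to $E_n$, the point $t$ tends to a point $t_*$ with $W(t_*)=E_n$, and
(\ref{sign}) gives $(-1)^nc\,u(-t_*)^2\geq0$. By Proposition~3, $u(-t_*)\neq0$. So
$(-1)^nc>0$, and Theorem~3 is proved.\qed

\section{Several wells}\label{several}

Without the single well condition, reality can fail. The failure is limited to finitely
many eigenvalues, for example when $W$ is any polynomial satisfying (\ref{growth}).

\state{Theorem 4} {\em If $W$ is monotone near $+\infty$ and near $-\infty$, then $H$ has
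only finitely many non-real eigenvalues. There is an even function $W$ of this kind, with
two wells, for which $W(p)+ix^3$ has non-real eigenvalues.}
\vspace{.1in}

{\em Proof.} Choose $E_*$ so that $\{W<E\}$ is an interval for all $E\geq E_*$, and put
$a=W-E_*$. The coefficient $a_+-\mu a_-$ equals $a$ for large $|p|$. By Lemmas 2 and~3,
suitable non-zero constant multiples of $d_R(a_+-\mu a_-)$ converge, as $R\to\infty$, to
an entire function of $\mu$. This function does not vanish at $\mu=0$, by Lemma~5 applied
to $\max(W,E_*)$. So the bound in Proposition~2(iv) stays bounded as $R\to\infty$.
As $F_R\to F\not\equiv0$, the first statement follows from Hurwitz's theorem.

For the example we take $m=3$, $j=1$, $z_k=0$ and $\gamma=0$, so that the equation is
$u'''=(W-E)u$. It corresponds to $W(p)-ix^3$, which for even $W$ is equivalent to
$W(p)+ix^3$ by reflection. Let $W=2$ on $[-L,L]$. Going outwards from this interval, let
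$W$ fall linearly to $0$ over a short interval, remain $0$ on an interval of length
$\ell$, and then grow as the square of the distance.

Let $u(p,E)$ span $X_-$ for $|E|<2$. We choose it analytic in $E$, real for real $E$, and
so that for $p\leq0$ it depends on $p$ and $L$ only through $p+L$. On $[-L,L]$,
$$u=\sum_{l=0}^2f_l(E)\,e^{k\omega^l(p+L)},\qquad k=(2-E)^{1/3},\quad
\omega=e^{2\pi i/3},$$
where the $f_l$ do not depend on $L$. We have $3k^2f_0=(k^2u+ku'+u'')(-L)$. By
Lemma~5(i), this is not zero for $-2<E<0$, so $f_0\not\equiv0$.

First we choose $\ell$ so that $f_0(1)=0$. We have
$3f_0(1)=\langle\eta,e^{\ell C}\xi\rangle$, where $C$ is the matrix of the equation
$u'''=-u$, and $\xi$ is the value of $U$ at the left end of the flat bottom. The vector
$\eta$ is close to $(1,1,1)$, because the slope is short. By Lemmas 5 and~4,
$S^+(\xi)\leq1$. So neither $\xi$ nor $\eta$ is parallel to $(1,-1,1)$, which is both the
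right and the left eigenvector of $C$ with eigenvalue $-1$. Therefore
$$f_0(1)=c_1e^{-\ell}+e^{\ell/2}\,\Rea(c_2e^{i\sqrt3\ell/2}),\qquad c_2\neq0,$$
and this vanishes for some $\ell>0$. We fix such an $\ell$. Then
$f_1(1)=\overline{f_2(1)}\neq0$.

The function $v(p)=u(-p)$ solves the transposed equation and decays at $+\infty$.
So $X_+$ consists of the solutions $y$ for which the constant $y''v-y'v'+yv''$ is zero.
Thus $E$ is an eigenvalue exactly when $2uu''+u'^2=0$ at $p=0$. This condition is
equivalent to
$$\Phi_L(E):=f_0^2+e^{-3kL}\left(\omega^2f_1^2e^{i\sqrt3kL}
+\omega f_2^2e^{-i\sqrt3kL}\right)=0.$$

Let $L\to\infty$ along a sequence for which $\omega^2f_1(1)^2e^{i\sqrt3L}>0$. Then
$\Phi_L\to f_0^2$ uniformly near $E=1$, so $\Phi_L$ has zeros tending to $1$.
These zeros are not real when $L$ is large. Indeed, for real $E$ with $|E-1|\leq1/L$,
the phase $\sqrt3kL$ differs from $\sqrt3L$ by at most $1/\sqrt3+o(1)$, so the expression
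in parentheses is positive. For the other real $E$ in a small fixed neighborhood of $1$,
the term $f_0^2$ is at least a fixed power of $1/L$, while the second term is
exponentially small. In both cases $\Phi_L(E)>0$.\qed

\end{document}
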